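\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\title[Gevrey jets and very ample Hilbert bundles]{Gevrey jets and very ample Hilbert bundles on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Demailly, an arbitrary compact complex manifold supports a very ample, Nakano positive Hilbert bundle, provided that the $(0,1)$-connection may have unbounded coefficients. We give a short proof in which Bergman spaces are replaced by spaces of Gevrey jets. The sheaf of holomorphic sections is then fine, so that no $L^2$ existence or extension theorem is needed, and the curvature is given by a closed formula with two terms. As a complement, we derive briefly the curvature expansion of the original Bergman bundle.

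\medskip\noindent{\sc MSC Classification 2020.} 32L10, 32L20, 32J25
\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold with a positive holomorphic vector bundle of finite rank is projective, by Kodaira's theorem applied to the determinant. Demailly [Dem20] discovered that this restriction disappears in infinite rank. Our purpose is to give an elementary proof of his result.

\begin{claim}{0.1. Theorem {\rm([Dem20, Theorem 0.1])}}
Let $X$ be a compact complex manifold of dimension $n\ge1$. For all small $\e>0$ there is a locally trivial real analytic Hilbert bundle $B_\e\to X$ of infinite rank, with a generalized integrable $(0,1)$-connection $\nabla^{0,1}$, closed and densely defined on $L^2$ sections, for which the following holds. Let $\cB_\e$ be the sheaf of $L^2_{\rm loc}$ sections annihilated by $\nabla^{0,1}$.
\begin{itemize}
\item[\rm(a)] If $\cF$ is a coherent sheaf on $X$, then $H^q(X,\cB_\e\otimes_{\cO}\cF)=0$ for all $q\ge1$.
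\item[\rm(b)] In the Hilbert space $\bH=H^0(X,\cB_\e)$, the sections vanishing at $x$ form a closed subspace $S_x$ of infinite codimension, and $x\mapsto S_x$ embeds $X$ in the Grassmannian of such subspaces.
\item[\rm(c)] The Chern curvature of the natural metric of $B_\e$ is Nakano positive and unbounded.
\end{itemize}
\end{claim}

Parts (a) and (b) are proved in \S2, the former for arbitrary $\cO_X$-modules $\cF$. Part (c) is proved in \S3.

The terminology is that of [Dem20]. The fibers of the $B_\e$ are modeled on a scale of Hilbert spaces, with dense inclusions $\cH_{\e'}\subset\cH_\e$ for $\e<\e'$. A generalized $(0,1)$-connection is locally $\dbar+A$, where the coefficients of the $(0,1)$-form $A$ are smooth families of continuous operators $\cH_{\e'}\to\cH_\e$. It is integrable if its square is zero. The Chern connection $\nabla$ and its curvature $\Theta_{j\bar k}=[\nabla_j,\nabla_{\bar k}]$ are computed on smooth sections with values in some $\cH_{\e'}$, $\e'>\e$. Nakano positivity refers to the hermitian form
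\[
\theta(\tau)=\sum_{j,k}\langle\Theta_{j\bar k}u_j,u_k\rangle,\qquad
\tau=\sum_j\frac{\partial}{\partial z_j}\otimes u_j .
\]

Demailly takes for fibers the Bergman spaces of a family of balls filling a Stein neighborhood of the diagonal in $X\times\overline X$. He obtains (a) and (b) from the theorems of H\"ormander and Ohsawa--Takegoshi, and (c) from a long estimate of commutators of power series. Positivity can also be approached through the curvature formulas of Wang [Wan17] and Upadrashta [Upa23] for families of pseudoconvex domains, which extend work of Berndtsson [Ber09]. These rest on boundary regularity theory and on $L^2$ estimates for $\dbar$.

We make two changes in the construction. First, we embed $X$ in $\R^N$ and use Taylor series in the $N$ ambient variables. The connection then involves only constant vector fields in these variables, and its curvature can be written down at once. Second, we allow the series to diverge at a Gevrey rate. Positivity survives, because it only requires a certain sequence of weights to increase fast enough. But now the Taylor series of cut-off functions become bounded holomorphic endomorphisms of the bundle, and very ampleness follows from a partition of unity.

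The ingredients are classical. Our connection is the $(0,1)$-part of the Spencer operator on jets, and Gevrey cut-off functions are standard [Hor83, Chapter~I]. The positivity in Lemma 1.3\,(a) is known in operator theory as joint hyponormality, see [Ath88] and, for spherical weighted shifts, [ChY14]. For Bergman weights, that calculation corresponds to the model case [Dem20, Theorem 3.10]. We are not aware of an earlier use of Gevrey jets in this problem.

Theorem 0.1 is an existence statement, and the bundle we use to prove it is not the Bergman bundle. Since the latter has its own interest, we show in \S4 that its curvature can also be handled quickly.

\begin{claim}{0.2. Proposition {\rm(cf.\ [Dem20, Proposition 0.5 and Theorem 3.22])}}
The Nakano form of the Bergman bundle of radius $\e$ has a convergent expansion $\theta=\sum_{p\ge0}\e^{p-2}Q_p$. The leading term $Q_0$ is the positive unbounded form of the model case $X=\C^n$, and $\theta=(1+O(\e))\,\e^{-2}Q_0$ on all tensors.
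\end{claim}

The proof of Theorem 0.1 does not depend on \S4, and no result of [Dem20] is used in either proof.

\section{Hilbert spaces of formal power series}

Let $(\lambda_d)_{d\ge0}$ be a nondecreasing sequence of polynomial growth with $\lambda_d\ge d+1$. For $\e>0$, let $\cH_\e\subset\C[[\zeta_1,\dots,\zeta_N]]$ be the Hilbert space in which the monomials form an orthogonal basis, with
\[
\|\zeta^\alpha\|^2=\frac{\e^{2|\alpha|}\,\alpha!}{\lambda_0\lambda_1\cdots\lambda_{|\alpha|}}.
\tag{1.1}
\]
Theorem 0.1 will use $\lambda_d=(d+1)^4$. The choice $\lambda_d=d+N$, which is needed only in \S4, gives the Bergman space of the ball of radius $\e$, up to a constant factor in the norm.

Put $D_m=\partial/\partial\zeta_m$, and let $\Lambda$ act as $\sqrt{\lambda_d}$ on homogeneous polynomials of degree $d$. Let $(c_m)$ be the canonical basis of $\Z^N$. By (1.1) we have $\lambda_{|\alpha|+1}\|\zeta^{\alpha+c_m}\|^2=\e^2(\alpha_m+1)\|\zeta^\alpha\|^2$. This gives, for the adjoint in $\cH_\e$ and for any polynomial $v$,
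\[
D_m^*=\e^{-2}\Lambda^2\zeta_m,\qquad \|\Lambda\zeta_mv\|\le\e\,\|\Lambda v\|,
\tag{1.2}
\]
where the inequality uses $\alpha_m+1\le\lambda_{|\alpha|}$. The operators $D_m$, $D_m^*$, $\Lambda$ are weighted shifts with weights of polynomial growth. They are therefore continuous from $\cH_{\e'}$ to $\cH_{\e''}$ whenever $\e''<\e'$, and it is enough to check the following estimates on polynomials.

\begin{claim}{1.3. Lemma}
For $u,v,v_1,\dots,v_N\in\cH_{\e'}$, $\e'>\e$, we have in $\cH_\e$
\begin{itemize}
\item[\rm(a)] $\sum_{l,m}\langle[D_m,D_l^*]v_l,v_m\rangle\ge\e^{-2}\sum_l\|\Lambda v_l\|^2$;
\item[\rm(b)] $|\langle D_mu,v\rangle|\le\e^{-1}\|\Lambda u\|\,\|\Lambda v\|$.
\end{itemize}
If $\lambda_d=(d+1)^4$, then moreover
\begin{itemize}
\item[\rm(c)] multiplication by $\zeta^\beta$ has norm at most $\e^{|\beta|}\,(|\beta|!)^{-3/2}$ on $\cH_\e$.
\end{itemize}
\end{claim}

\begin{proof}
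(a) The commutators preserve degrees, so we may take all $v_l$ homogeneous of degree $d$. In that degree, (1.2) yields
\[
\e^2[D_m,D_l^*]=\lambda_{d+1}D_m\zeta_l-\lambda_d\,\zeta_lD_m
=\lambda_d\,\delta_{lm}+(\lambda_{d+1}-\lambda_d)\,D_m\zeta_l .
\tag{1.4}
\]
The last term has a nonnegative contribution, because
\[
\sum_{l,m}\langle D_m\zeta_lv_l,v_m\rangle
=\Big\langle\sum_l\zeta_lv_l,\sum_mD_m^*v_m\Big\rangle
=\e^{-2}\Big\|\Lambda\sum_l\zeta_lv_l\Big\|^2.
\tag{1.5}
\]

(b) Write $\langle D_mu,v\rangle=\e^{-2}\langle\Lambda u,\Lambda\zeta_mv\rangle$ and apply (1.2).

(c) In degree $d$, multiplication by $\zeta_m$ has norm at most $\e\sqrt{(d+1)/\lambda_{d+1}}\le\e\,(d+1)^{-3/2}$. Apply this $|\beta|$ times, and note that different degrees have orthogonal images.
\end{proof}

\section{Gevrey jet bundles and very ampleness}

In this section and the next, $\lambda_d=(d+1)^4$. Fix a smooth embedding $s=(s_1,\dots,s_N):X\to\R^N$, and set
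\[
B_\e=X\times\cH_\e,\qquad \nabla^{0,1}=\dbar-\sum_m\dbar s_m\wedge D_m .
\tag{2.1}
\]
The bundle is trivial, hence real analytic, and we give it the metric of $\cH_\e$. If one also wants the connection to be real analytic, it suffices to choose $s$ real analytic, which is possible by the Morrey--Grauert embedding theorem [Gra58].

We have $(\nabla^{0,1})^2=0$, since the forms $\dbar s_m$ are $\dbar$-closed and the $D_m$ commute. For an $L^2_{\rm loc}$ section $u=\sum u_\alpha(z)\zeta^\alpha$, the coefficients of $\nabla^{0,1}u$ are the distributions
\[
(\nabla^{0,1}u)_\alpha=\dbar u_\alpha-\sum_m(\alpha_m+1)\,u_{\alpha+c_m}\,\dbar s_m .
\tag{2.2}
\]
We take as domain the set of $L^2$ sections $u$ for which $\nabla^{0,1}u$ is in $L^2$. The operator is closed, since $L^2$ convergence implies convergence of each coefficient (2.2) as a distribution. Its domain contains the polynomials in $\zeta$ with smooth coefficients, so it is dense. In particular the kernel $\bH$ is a Hilbert space.

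For a smooth function $\chi$ on $\R^N$, consider its Taylor series along $s$,
\[
J\chi(z)=\sum_\beta\frac{\partial^\beta\chi(s(z))}{\beta!}\,\zeta^\beta .
\]
The chain rule says exactly that $\nabla^{0,1}J\chi=0$. As $\nabla^{0,1}$ obeys the Leibniz rule for products of formal series, we get
\[
\nabla^{0,1}(J\chi\cdot u)=J\chi\cdot\nabla^{0,1}u .
\tag{2.3}
\]

\begin{claim}{2.4. Lemma}
There are smooth, locally finite partitions of unity $(\chi_\nu)$ on $\R^N$, with supports of uniformly small diameter, such that multiplication by each $J\chi_\nu(z)$ is bounded on $\cH_\e$, uniformly in $z\in X$.
\end{claim}

\begin{proof}
Let $\varphi(t)=e^{-1/t}$ for $t>0$ and $\varphi(t)=0$ for $t\le0$. Cauchy's inequality on the disc of center $t>0$ and radius $t/2$ gives
\[
|\varphi^{(k)}(t)|\le k!\,(2/t)^ke^{-2/(3t)}\le3^kk!^2 .
\]
Put $\rho(t)=c\int_t^{t+1}\varphi(y)\varphi(1-y)\,dy$, with $c$ chosen so that $\sum_{i\in\Z}\rho(t-i)=1$. Then $\rho$ is supported in $[-1,1]$ and $|\rho^{(k)}|\le C^{k+1}k!^2$. For $\delta>0$ and $\nu\in\Z^N$, set $\chi_\nu(y)=\prod_m\rho(y_m/\delta-\nu_m)$. These functions add up to $1$, are supported in cubes of side $2\delta$, and satisfy $|\partial^\beta\chi_\nu|/\beta!\le C_\delta^{|\beta|+1}|\beta|!$. By Lemma 1.3\,(c), multiplication by $J\chi_\nu(z)$ has norm at most
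\[
\sum_{\beta\in\N^N}C_\delta^{|\beta|+1}\,\e^{|\beta|}\,(|\beta|!)^{-1/2}<+\infty.\qedhere
\]
\end{proof}

\begin{claim}{2.5. Proposition}
For every $\cO_X$-module $\cF$, the sheaf $\cB_\e\otimes_\cO\cF$ is fine. In particular, its cohomology vanishes in all degrees $q\ge1$.
\end{claim}

\begin{proof}
By (2.3) and Lemma 2.4, multiplication by $J\chi_\nu$ is an $\cO_X$-linear endomorphism of $\cB_\e$. It vanishes outside the compact set $s^{-1}(\operatorname{supp}\chi_\nu)$. Only finitely many of these sets are nonempty, and for small $\delta$ they refine any given open covering of $X$. Finally $\sum J\chi_\nu=J1=1$. Hence the $J\chi_\nu\otimes{\rm Id}_\cF$ form a partition of unity of $\cB_\e\otimes_\cO\cF$ subordinate to that covering.
\end{proof}

This proves 0.1\,(a). We turn to (b). If $u\in\bH$, all coefficients $u_\alpha$ are in $L^2$. If they all lie in the Sobolev space $W^k$, then (2.2) and the ellipticity of $\dbar$ on functions show that they all lie in $W^{k+1}$. So they are smooth, and $u\mapsto u_\alpha$ is continuous from $\bH$ to $C^0(X)$ by the closed graph theorem. Thus $u(x)$ is a well defined formal series at every point $x$, and
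\[
S_x=\{u\in\bH\,;\ u_\alpha(x)=0\text{ for all }\alpha\}
\]
is closed. We equip the Grassmannian with the topology generated by the sets $\{S\,;\,u\notin S\}$, $u\in\bH$. (A weak topology is to be expected here: for the Bergman bundle, [Dem20, Remark 2.7] notes that the map is discontinuous in the norm topology.)

\begin{claim}{2.6. Proposition}
The values $u(x)$, $u\in\bH$, include all polynomials in $\zeta$, so that $S_x$ has infinite codimension. The map $x\mapsto S_x$ is injective and is a homeomorphism onto its image. It also separates tangent vectors: if $0\ne v\in T_{X,x}$, there is $u\in S_x$ with $\partial u(x)\cdot v\ne0$.
\end{claim}

\begin{proof}
For a polynomial $P$, the section $z\mapsto P(s(z)-s(x)+\zeta)$ is of the form $J\chi$, belongs to $\bH$, and takes the value $P$ at $x$.

Let $V$ be a neighborhood of $x$. For small $\delta$, some $\chi=\chi_\nu$ satisfies $\chi(s(x))\ne0$ and $s^{-1}(\operatorname{supp}\chi)\subset V$. The section $J\chi=J\chi\cdot1$ lies in $\bH$, is nonzero at $x$, and vanishes outside $V$. Hence the map is injective, and the open sets $\{y\,;\,u\notin S_y\}$ form a basis of the topology of $X$.

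Finally, take for $V$ a coordinate chart, and $f\in\cO(V)$ with $f(x)=0$ and $df(x)\cdot v\ne0$. Then $u=f\,J\chi$, extended by zero, is in $S_x$, and $\partial u_0(x)\cdot v=\chi(s(x))\,df(x)\cdot v\ne0$.
\end{proof}

\section{Curvature tensor of Gevrey jet bundles}

In local coordinates, write $\partial_j=\partial/\partial z_j$ and $\partial_{\bar k}=\partial/\partial\overline z_k$. The metric of $B_\e$ is constant and the $s_m$ are real, so the Chern connection of (2.1) is
\[
\nabla_{\bar k}=\partial_{\bar k}-\sum_m(\partial_{\bar k}s_m)\,D_m,\qquad
\nabla_j=\partial_j+\sum_l(\partial_js_l)\,D_l^* .
\]
The $D_l^*$ commute, so $(\nabla^{1,0})^2=0$, and the curvature is
\[
\Theta_{j\bar k}=\sum_{l,m}\partial_js_l\;\overline{\partial_ks_m}\;[D_m,D_l^*]
-\sum_m(\partial_j\partial_{\bar k}s_m)\,(D_m+D_m^*).
\tag{3.1}
\]
Since $s$ is an immersion and $ds(v+\overline v)=2\operatorname{Re}\partial s(v)$, the formula $|v|_\gamma^2=\sum_m|\partial s_m(v)|^2$ defines a hermitian metric $\gamma$ on $X$. Put $\kappa=2\max_X\sum_m|\partial\dbar s_m|_\gamma$, using Hilbert--Schmidt norms.

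\begin{claim}{3.2. Theorem}
Let the coordinates be $\gamma$-orthonormal at $x$, and let $\tau=\sum\partial_j\otimes u_j$ with $u_j\in\cH_{\e'}$, $\e'>\e$. Then the Nakano form of $B_\e$ at $x$ satisfies
\[
\theta(\tau)\ge\e^{-2}(1-\kappa\e)\sum_j\|\Lambda u_j\|^2 .
\]
\end{claim}

\begin{proof}
Set $v_l=\sum_j\partial_js_l(x)\,u_j$. The matrix $(\partial_js_l(x))$ is an isometry $\C^n\to\C^N$, so $\sum\|\Lambda v_l\|^2=\sum\|\Lambda u_j\|^2$. The first term of (3.1) contributes $\sum\langle[D_m,D_l^*]v_l,v_m\rangle$ to $\theta(\tau)$, which is at least $\e^{-2}\sum\|\Lambda u_j\|^2$ by Lemma 1.3\,(a). By Lemma 1.3\,(b), the contribution of the second term has absolute value at most
\[
2\e^{-1}\sum_{m,j,k}|\partial_j\partial_{\bar k}s_m|\,\|\Lambda u_j\|\,\|\Lambda u_k\|
\le\kappa\,\e^{-1}\sum_j\|\Lambda u_j\|^2.\qedhere
\]
\end{proof}

The eigenvalues $(d+1)^2$ of $\Lambda$ are at least $1$ and tend to infinity. Hence $\theta$ is coercive and unbounded for $\e\le\e_0=1/(2\kappa+1)$. This completes the proof of Theorem 0.1.

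\section{Complements on Bergman bundles}

\noindent{\bf 4.A. A commutator estimate.}
We now take $N=n$ and $\lambda_d=d+n$, and we work in $\cH=\cH_1$, the Bergman space of the unit ball. The elementary commutators below are those estimated in [Dem20, (3.17)]. We avoid the combinatorial estimates that follow them there by decomposing polynomials into powers of linear forms instead of monomials.

\begin{claim}{4.1. Lemma}
Let $f,g$ be homogeneous polynomials of degrees $a,b$, bounded by $1$ on the unit ball and viewed as multiplication operators. Let $T$ be $D_mf$ or $[D_mf,(D_lg)^*]$. Then, with $C$ depending only on $n$,
\[
|\langle Tu,v\rangle|\le C\,(a+b+3)^C\,\|\Lambda u\|\,\|\Lambda v\|.
\]
\end{claim}

\begin{proof}
Put $M=a+b+3$. If $\sigma$ is the invariant probability measure on the unit sphere, the Cauchy--Szeg\H o formula reads
\[
f(\zeta)=\binom{a+n-1}{n-1}\int f(\eta)\,\langle\zeta,\eta\rangle^a\,d\sigma(\eta).
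\]
At the cost of a factor polynomial in $M$, we may thus assume that $f=F^a$ and $g=G^b$, where $F,G$ are linear forms of norm $1$. These are contractions of $\cH$. In degree $d$, with $\nu=d+n$, the identities $D_l^*=\Lambda^2\zeta_l$ and $\zeta_l^*=D_l\Lambda^{-2}$ give
\[
[D_m,D_l^*]=\nu\,\delta_{lm}+D_m\zeta_l,\qquad
[D_l^*,\zeta_m]=\zeta_l\zeta_m,\qquad
[\zeta_l^*,\zeta_m]=\frac{\delta_{lm}-\zeta_m\zeta_l^*}{\nu+1}.
\]
Say that an operator has order $k$ if its norm in degree $d$ is at most $C\nu^k$. Then $D_m$, $D_l^*$ and $[D_m,D_l^*]$ have order $1$, the commutators $[F,D_l^*]$ and $[D_m,G^*]$ have order $0$, and $[F,G^*]$ has order $-1$.

By the Leibniz rule, $[D_mF^a,G^{*b}D_l^*]$ is a sum of $(a+1)(b+1)$ products, in each of which one factor from the left and one from the right are replaced by their commutator. Apart from the contractions $F$ and $G^*$, such a product has at most three factors, and their orders add up to $1$. The same is true of $D_mF^a$. Along a product the degree moves by less than $M$, so $\nu$ changes by a factor between $1/M$ and $M$. Therefore $T$ has norm at most $CM^5\nu$ in degree $d$. Since $T$ shifts all degrees by one integer of size less than $M$, we conclude that $\|\Lambda^{-1}T\Lambda^{-1}\|\le CM^6$.
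\end{proof}

\noindent{\bf 4.B. Expansion of the curvature.}
Let $\gamma$ now be any real analytic hermitian metric on $X$. Let $(z,\xi)\mapsto\operatorname{exph}_z(\xi)\in X$ be a real analytic map on $\{|\xi|_\gamma<r\}\subset T_X$, such that each $\operatorname{exph}_z$ is a holomorphic embedding of the ball, sends $0$ to $z$, and has differential ${\rm Id}$ at $0$. In [Dem20] it is the fiberwise holomorphic part of the exponential map. Given a local real analytic orthonormal frame $(\eta_m)$ of $T_X$, put
\[
\Phi_z(\zeta)=\overline{\operatorname{exph}_z\Big(\sum\overline\zeta_m\eta_m(z)\Big)}\in\overline X,\qquad|\zeta|<r .
\]
This map is holomorphic in $\zeta$. For $\e<r$, the fiber at $z$ of the {\it Bergman bundle} $E_\e$ is the space of $L^2$ holomorphic $n$-forms on $\Phi_z(\{|\zeta|<\e\})$. Its $(0,1)$-connection is $\dbar_z$, taken at a fixed point of $\overline X$. Pulling back by $\zeta\mapsto\Phi_z(\e\zeta)$ identifies the fibers with $\cH$, isometrically up to a constant factor. The precise form of Proposition 0.2 is as follows.

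\begin{claim}{4.2. Theorem}
Choose coordinates such that $\partial_m=\eta_m$ at $x$. There are hermitian forms $Q_p$, independent of $\e$, such that the Nakano form of $E_\e$ at $x$ is $\theta=\sum_{p\ge0}\e^{p-2}Q_p$ for all $\e<r$. They satisfy
\[
Q_0(\tau)=\sum_j\|\Lambda u_j\|^2+\Big\|\Lambda\sum_j\zeta_ju_j\Big\|^2,\qquad
|Q_p(\tau)|\le C_R\,R^{-p}\sum_j\|\Lambda u_j\|^2
\]
for every $R<r$, with $C_R$ independent of $x$ and $p$.
\end{claim}

\begin{proof}
The vector field $V_k=(d\Phi_z)^{-1}\partial_{\bar k}\Phi_z=\sum_mV_{km}(z,\zeta)\,\partial/\partial\zeta_m$ is holomorphic in $\zeta$ for $|\zeta|<r$. Since $\Phi_z(0)=\overline z$, we have $V_{km}(x,0)=\delta_{km}$. For a family $f$ of holomorphic $n$-forms, the chain rule gives
\[
\partial_{\bar k}(\Phi_z^*f)=\Phi_z^*(\partial_{\bar k}f)+L_{V_k}\Phi_z^*f,
\]
where the Lie derivative is $L_{V_k}(u\,d\zeta)=\sum_mD_m(V_{km}u)\,d\zeta$. Let $V_{km}^{a}$ be the homogeneous part of degree $a$ of $V_{km}$. After rescaling by $\e$, we obtain
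\[
\nabla_{\bar k}=\partial_{\bar k}-A_k,\qquad
A_k=\sum_{a\ge0}\e^{a-1}A_k^a,\qquad A_k^a=\sum_mD_m\circ V_{km}^a .
\]
For any $R'<r$, Cauchy's inequalities bound $V^a_{km}$ and its first $z$-derivatives by $CR'^{-a}$ on the unit ball. The constant is locally uniform in $z$, hence uniform by compactness. In particular $\|\Lambda^tA_k^au\|\le C_t(a+1)^{C_t}R'^{-a}\|\Lambda^{t+2}u\|$ for $t\ge0$, and likewise for the adjoints and the $z$-derivatives. Taking $R'>\e$, we see that the series can be composed and differentiated termwise on functions holomorphic near the closed ball.

Now $\nabla_j=\partial_j+A_j^*$, so $\Theta_{j\bar k}=[A_k,A_j^*]-\partial_jA_k-(\partial_kA_j)^*$. The coefficient of $\e^{p-2}$ in this operator is
\[
\sum_{a+b=p}\big[A_k^a,(A_j^b)^*\big]-\partial_jA_k^{p-1}-\big(\partial_kA_j^{p-1}\big)^*,
\]
with $A_k^{-1}=0$. Lemma 4.1 bounds the corresponding form $Q_p$ by $C(p+3)^CR'^{-p}\sum\|\Lambda u_j\|^2$, and we choose $R'>R$. For $p=0$ the coefficient at $x$ is $[D_k,D_j^*]$, and the value of $Q_0$ follows from (1.4) and (1.5).
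\end{proof}

Summing the geometric series gives $|\e^2\theta-Q_0|\le C_R\,\e\,(R-\e)^{-1}Q_0$ for $\e<R$, which proves Proposition 0.2. In the orthonormal basis $e_\alpha=\zeta^\alpha/\|\zeta^\alpha\|$ we have $\Lambda\zeta_je_\alpha=\sqrt{\alpha_j+1}\,e_{\alpha+c_j}$. Hence, for $u_j=v_j\sum\xi_\alpha e_\alpha$ with $v_j\in\C$, we recover Demailly's expression
\[
Q_0=\sum_\alpha\bigg(\Big|\sum_j\sqrt{\alpha_j}\,\xi_{\alpha-c_j}v_j\Big|^2+(|\alpha|+n)\,|\xi_\alpha|^2\sum_j|v_j|^2\bigg).
\]

\medskip\noindent{\bf 4.C. Comparison of the two sheaves.}
The Bergman bundle has a further property, not part of Theorem 0.1, which we do not claim for jets: every vector of a fiber, and not only a dense set of them, extends to a global section [Dem20, Proposition 2.5].

On the other hand, jets are better suited to statement (a). For the Bergman sheaf, the case of locally free $\cF$ follows from H\"ormander's estimates, and [Dem20, Remark 2.6] passes to coherent sheaves by means of free resolutions. This step seems to require a further argument, because the Bergman sheaf need not be flat over $\cO_X$. Indeed, take $n\ge2$ and the model tube $U=\{|w-\overline z|<1\}\subset\C^n\times\C^n$. With $F=1-w_1+\sum z_jw_j$, we have
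\[
U=\big\{|z|^2+|w-c_1|^2<2\operatorname{Re}F\big\}.
\]
Using $(z,w_2,\dots,w_n,F)$ as coordinates near $(0,c_1)$, we see that $U\cap\{|F|<t\}$ has volume comparable to $t^{2n+1}$ for small $t$. So $g=F^{-n-1/2}$ is not $L^2$ over any neighborhood of $z=0$, whereas the $z_jg$ are, since $|z|^2<2|F|$. The pair $(z_1g,z_2g)$ then shows that the exact Koszul complex $\cO\to\cO^2\to\cO$ of $(z_1,z_2)$ does not stay exact after tensoring with the Bergman sheaf. We do not know whether (a) holds for that sheaf and all coherent $\cF$. The proof of Proposition 2.5 above uses no resolution, so the question does not affect Theorem 0.1.

\end{document}
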